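\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathcal T}
\newcommand{\pl}{\log^{O(1)}n}
\newcommand{\up}{{\uparrow}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Solution numbers for an arbitrary finite monoid]
{Equations in finite semigroups:\\ solution numbers for an arbitrary finite monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A16; Secondary 05A15, 20M20, 20M30}
\keywords{Equations in semigroups, wreath products, monoid actions, asymptotic enumeration}

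\begin{abstract}
We estimate the number $h(n)$ of homomorphisms $M\to H\wr T_n$, where $M$ and $H$ are arbitrary finite monoids and $T_n$ is the full transformation semigroup. Krattenthaler and M\"uller treated the cases where $H$ is a group and $M$ is cyclic or is freely generated by two commuting idempotents. We show that $\log(h(n)/n!)$ always equals the value of an explicit finite-dimensional variational problem, up to a power of $\log n$. An example shows that no smooth main term achieves an error $o(\log n)$ in general. We deduce an asymptotic formula for $h(n)^{1/n}$ in terms of iterated logarithms. We also find asymptotic equivalents for $h(n)$ itself whenever its exponential generating function converges, and, with relative error $O(1/n)$, for any number of commuting idempotents when $H$ is a group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
If $G$ and $H$ are finite groups, then the exponential generating function of the numbers $|\Hom(G,H\wr S_n)|$ is the exponential of a polynomial. M\"uller \cite{M1,M2} used this to obtain their asymptotics for every $G$. In particular,
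\begin{equation}\label{eq:group}
|\Hom(G,H\wr S_n)|^{1/n}\sim(|H|\,n/e)^{1-1/|G|}.
\end{equation}

Krattenthaler and M\"uller \cite{KM} set out to find counterparts of this theory for systems of equations in $H\wr T_n$, where $H$ is a finite monoid. If $M$ is the monoid presented by the system, then the number of solutions is
$$h(n)=|\Hom(M,H\wr T_n)|.$$
They determined its asymptotics in two cases, in both of which $H$ is a group. The first is the equation $X^\alpha=X^\beta$, where they extend work of Harris and Schoenfeld \cite{HS} and of Dress and M\"uller \cite{DM}. The second, and harder, is the system
\begin{equation}\label{eq:idem}
X_i^2=X_i,\qquad X_iX_l=X_lX_i\qquad(1\le i,l\le k)
\end{equation}
with $k=2$. The later work known to us concerns exact counts. Feng et al.\ \cite{F} enumerate the idempotents of $H\wr T_n$ for a monoid $H$, and Alekseyev \cite{A} enumerates the solutions in $T_n$ of short equations in two unknowns.

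Here we treat \emph{all} finite monoids $M$ and $H$. We attach to them a finite set of ``trees'', and define $\Phi(n)$ as the supremum of an elementary function with one variable for each tree; see \eqref{eq:F} and \eqref{eq:Phi}. Our main result, Theorem~\ref{thm:main}, says that
\begin{equation}\label{eq:I1}
h(n)=n!\,\exp\big(\Phi(n)+O(\log^Cn)\big),
\end{equation}
where $C$ depends only on $|M|$. In Theorem~\ref{thm:root} we derive from it the general form of \eqref{eq:group}, namely
\begin{equation}\label{eq:I2}
h(n)^{1/n}\sim\gamma\,(n/e)^{\lambda}\prod_{j\ge1}\big(\log^{(j)}n\big)^{-\mu_j}.
\end{equation}
Here $\log^{(j)}$ is the $j$-fold iterated logarithm and the product is finite. The exponents are non-negative rational numbers depending only on $M$, and $\gamma$ is a positive algebraic number. All these constants are described explicitly.

One would like to replace \eqref{eq:I1} by an asymptotic equivalent of the kind given in \cite{KM}, that is, by a smooth expression in the solution of a system of transcendental equations. In general this is impossible: Proposition~\ref{prop:parity} gives a monoid for which $\log h(n)$ oscillates with the parity of $n$ by a multiple of $\log n$. So, for smooth main terms, the error in \eqref{eq:I1} is best possible apart from the value of $C$. We do not determine the best $C$, and we leave open the problem of finding equivalents along residue classes for general $M$.

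We do obtain equivalents for two families, which contain the two cases of \cite{KM}. Theorem~\ref{thm:chain} covers all $M$ and $H$ for which $\sum h(n)z^n/n!$ has a positive radius of convergence. Theorem~\ref{thm:idem} covers \eqref{eq:idem} for every $k\ge2$ and every group $H$, with relative error $O(1/n)$. This is the precision hoped for, with $k=2$, in \cite[Remark~3]{KM}. It requires two correction terms, one of which shows that the error term stated in \cite[Theorem~10]{KM} has to be enlarged by a factor $\log^2n$; see Remark~\ref{rem:KM}.

Section~\ref{sec:trees} introduces the trees and the function $\Phi$. Section~\ref{sec:chain} deals with convergent generating functions. In Section~\ref{sec:main} we prove \eqref{eq:I1} and \eqref{eq:I2}, using three lemmas which are established in Sections~\ref{sec:aux1} and \ref{sec:aux2}. Section~\ref{sec:idem} is devoted to the system \eqref{eq:idem} and to the oscillating example.

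\section{Coloured $M$-sets and trees}\label{sec:trees}
\noindent
Put $q=|M|$ and $[n]=\{1,\dots,n\}$. All $M$-sets are finite, and maps act on the right. The product of $(f_1,\pi_1)$ and $(f_2,\pi_2)$ in $H\wr T_n=H^{[n]}\times T_n$ is $(x\mapsto f_1(x)f_2(x\pi_1),\,\pi_1\pi_2)$. A homomorphism $M\to H\wr T_n$ is therefore an action of $M$ on $X=[n]$ together with a \emph{cocycle}, that is, a map $f:X\times M\to H$ satisfying
$$f(x,1)=1,\qquad f(x,uv)=f(x,u)f(xu,v).$$

Let $\Om$ be the set of cocycles on the $M$-set $M$, with the action $(\omega a)(u,v)=\omega(au,v)$. The formulae $\chi(x)(u,v)=f(xu,v)$ and $f(x,v)=\chi(x)(1,v)$ are mutually inverse bijections between cocycles $f$ on $X$ and equivariant maps $\chi:X\to\Om$. We call such a $\chi$ a \emph{colouring}, and a coloured $M$-set a \emph{structure}. Thus $h(n)$ is the number $h_\Om(n)$ of structures on $[n]$. The trivial cocycle is a fixed point of $\Om$. It will be useful to allow any finite $M$-set with a fixed point as the set $\Om$ of colours.

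Write $y\le x$ if $y\in xM$. The equivalence classes of this preorder are called \emph{blocks}; they form a partially ordered set. A \emph{partial structure} is a set $\tau$ with an action of $M$ on $\tau\sqcup\{0\}$ fixing $0$, and with a map $\chi:\tau\to\Om$ such that $\chi(xu)=\chi(x)u$ whenever $xu\ne0$. For instance, if $K$ is an invariant subset of a structure, then $xM\setminus K$ becomes a partial structure when $K$ is collapsed to $0$.

A \emph{tree} is a partial structure which has a greatest block, its \emph{root}, and in which the blocks above any given block form a chain. Deleting the root of a tree $\tau$ leaves a disjoint union of trees, the \emph{branches} of $\tau$. We write $\sigma\prec\tau$ if $\sigma$ is a branch; sums and products over $\sigma\prec\tau$ count isomorphic branches separately. Let $m(\tau)$ be the size of the root, $d(\tau)$ the number of branches, and $w(\tau)=1/|\Aut\tau|$.

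Any point of the root generates $\tau$. Hence $|\tau|\le q$ and $|\Aut\tau|\le q$, and a set $\TT$ of representatives for the isomorphism classes of trees has $O_q(|\Om|)$ elements. For $\nu:\TT\to(0,\infty)$ put
\begin{equation}\label{eq:F}
F(\nu)=\sum_{\tau\in\TT}w(\tau)\nu(\tau)\Big(1-\log\nu(\tau)+\sum_{\sigma\prec\tau}\log\nu(\sigma)\Big),
\qquad \|\nu\|=\sum_{\tau\in\TT}w(\tau)m(\tau)\nu(\tau),
\end{equation}
and, for real $n>0$,
\begin{equation}\label{eq:Phi}
\Phi(n)=\Phi_\Om(n)=\sup\{F(\nu):\|\nu\|=n\}.
\end{equation}

\section{Monoids whose right ideals form a chain}\label{sec:chain}
\noindent
In this section the right ideals of $M$ form a chain, as they do for groups and for cyclic monoids. By Remark~\ref{rem:dich} below, the series $\Psi(z)=\sum h(n)z^n/n!$ diverges for $z\neq0$ in all other cases.

The blocks of a cyclic structure $Y=xM$ now form a chain. Hence the structure $Y^-$ obtained by deleting the greatest block is cyclic or empty. For $Y$ cyclic or empty define, by downward induction on $|Y|\le q$,
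\begin{equation}\label{eq:E}
E_Y(z)=\exp\bigg(\sum_{Z}\frac{|\Aut Y|}{|\Aut Z|}\,z^{|Z|-|Y|}E_Z(z)\bigg),
\end{equation}
where $Z$ runs over the isomorphism classes of cyclic structures with $Z^-\cong Y$.

\begin{theorem}\label{thm:chain}
Let the right ideals of $M$ form a chain, and let $H$ be any finite monoid. Then $\Psi=E_\emptyset$. Moreover, if $g=\log\Psi$, $\vartheta=z\frac d{dz}$, and $r>0$ is defined by $\vartheta g(r)=n$, then
$$h(n)\sim\frac{n!\,\Psi(r)}{r^n\sqrt{2\pi\,\vartheta^2g(r)}},\qquad\text{as $n\to\infty$}.$$
\end{theorem}

\begin{proof}
Consider the extensions of $Y$ by new points $x$, all satisfying $xM\supseteq Y$. Each new point lies above a unique minimal new block $B$, and $Z=Y\cup B$ is cyclic with $Z^-=Y$. On a given set $B$, the isomorphism type $Z$ is realised in $|B|!\,|\Aut Y|/|\Aut Z|$ ways. By the exponential principle and induction, $E_Y$ is the exponential generating function of these extensions. Thus $\Psi=E_\emptyset$.

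For the asymptotics we follow Hayman \cite{Hay}, but argue directly, since the dominant terms of $g$ may be periodic. Define \emph{towers} recursively as finite, possibly empty, sums of terms $u=c_0z^me^{v}$, where $c_0>0$, $m\ge1$, and $v$ is a tower. Then $g$ is a tower. As $\vartheta^ju/u$ is a polynomial in $\vartheta v,\dots,\vartheta^jv$, induction shows that every non-zero tower $f$ satisfies $\vartheta^jf(r)=f(r)^{1+o(1)}$ for fixed $j$, as $r\to\infty$.

Put $b=\vartheta^2g(r)$, and let $u=c_0z^me^v$ be the term of $g$ for which $\vartheta^2u(r)$ is largest. Then $\vartheta^2u(r)\asymp b$ and $u(r)=g(r)^{1+o(1)}$. Let $p$ be the greatest common divisor of the exponents occurring in $u$, and let $\|\theta\|_p$ be the distance from $\theta$ to $\frac{2\pi}p\mathbb Z$. Put $\phi(\theta)=u(re^{i\theta})/u(r)$ and $a=\vartheta u(r)/u(r)$, so that $1\le a=g(r)^{o(1)}$. With $c$ denoting positive constants, we claim that
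\begin{equation}\label{eq:minor}
1-\re\phi(\theta)\ge c\,a^{-2}\|\theta\|_p^2 .
\end{equation}
This is clear if $v=0$. Otherwise let $p'$ be the greatest common divisor of the exponents in $v=\sum v_jz^j$, so that $p=\gcd(m,p')$. For $r\ge1$,
$$|\phi(\theta)|=\exp\Big(-\sum v_jr^j(1-\cos j\theta)\Big)\le\exp(-c\|\theta\|_{p'}^2).$$
Let $\theta_0\in\frac{2\pi}{p'}\mathbb Z$ be nearest to $\theta$. If $\theta_0\in\frac{2\pi}p\mathbb Z$, then \eqref{eq:minor} follows. If not, then $\phi(\theta_0)=e^{im\theta_0}\ne1$. Since $|\phi'|\le a$, either $1-\re\phi(\theta)\ge c$ or $\|\theta\|_{p'}\ge c/a$, and \eqref{eq:minor} follows again.

The coefficients of $g$ are non-negative, and that of $z$ is $h(1)\ge1$. Therefore
$$\log|\Psi(re^{i\theta})/\Psi(r)|\le-\max\big\{u(r)(1-\re\phi(\theta)),\ r(1-\cos\theta)\big\}.$$
We integrate $e^{-in\theta}\Psi(re^{i\theta})/\Psi(r)$ over the circle. Put $\delta=g(r)^{-2/5}$. For $|\theta|\le\delta$ the integrand is $\exp(-b\theta^2/2+o(1))$, which contributes $(1+o(1))\sqrt{2\pi/b}$. For $\|\theta\|_p\ge\delta$ its modulus is at most $\exp(-g(r)^{1/5+o(1)})$. There remain the points $\theta=2\pi j/p+t$ with $0<j<p$ and $|t|\le\delta$. Here the mean of our two bounds gives $O(\exp(-cr-cbt^2))$, which contributes $o(b^{-1/2})$. Cauchy's formula completes the proof.
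\end{proof}

\section{Asymptotics of the solution numbers for an arbitrary finite monoid}\label{sec:main}

\begin{theorem}\label{thm:main}
For all finite monoids $M$ and $H$ we have
$$\log\frac{h(n)}{n!}=\Phi(n)+O(\log^Cn),\qquad\text{as $n\to\infty$},$$
where $C$ depends only on $|M|$.
\end{theorem}

\begin{proof}
Put $\eta(n)=h(n)/n!$ and $\Delta(n)=\log\eta(n)-\Phi(n)$. The lower bound for $\Delta$ is Lemma~\ref{lem:lower}. For the upper bound we first pass to a convenient value of $n$.

By Lemma~\ref{lem:Phi}(i) and the trivial bounds $1\le h(N)\le(|\Om|N^q)^N$, we have $\Delta(N)=O(N\log N)$. Given a large $n_0$, let $n$ maximise
$$\Delta(N)-A(N-n_0)^2\,\frac{\log n_0}{n_0}$$
over the integers $N\in[n_0/2,2n_0]$. If the constant $A$ is large enough, then $|n-n_0|\le n_0/10$. Since $\Delta(n_0)\le\Delta(n)$, it suffices to bound $\Delta(n)$. Put $\psi(N)=\Phi(N)+A(N-n_0)^2(\log n_0)/n_0$ and $z=e^{-\psi'(n)}$. The maximality of $n$, Taylor's formula, and Lemma~\ref{lem:Phi}(ii) give
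\begin{equation}\label{eq:regular}
\log z=O(\log n),\qquad \eta(n+t)\,z^t\le\eta(n)\exp\Big(O\Big(\frac{t^2\log n}n\Big)\Big)\quad\text{for }|t|\le n/4 .
\end{equation}

Lemma~\ref{lem:structure} now provides an integer $\ell=\pl$ with the following property. At least half of the structures on $[n]$ have an invariant set $K$ with $|K|\le\ell$ such that the set $E$ of those $x\notin K$ for which $xM\setminus K$ is not a tree satisfies $|E|\le\ell$. Fix one such $K$ for each of these structures. Note that the complement of $E$ is invariant.

Let $\La=[\ell]^M$, with the action $(\xi a)(u)=\xi(au)$. Colourings of an $M$-set $X$ by $\La$ correspond to arbitrary maps $g:X\to[\ell]$, the colour of $x$ being $u\mapsto g(xu)$. For each of our structures, at least $\ell^{n-\ell}$ maps $g$ are injective on $K$. In this way we obtain at least $\frac12h(n)\ell^{n-\ell}$ structures coloured by $\Om\times\La$. We sort them according to
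\begin{itemize}
\item the sets $K$ and $E$, and the colours and images of their points;
\item the number $N(\tau)$ of blocks $B$ outside $K\cup E$ with $BM\setminus K\cong\tau$, for each $(\Om\times\La)$-coloured tree $\tau$.
\end{itemize}
There are at most $\exp(\pl)$ classes. Fix a non-empty class, and put $\nu=N/w$.

Equip every block $B$ outside $K\cup E$ with an isomorphism $\iota:\tau\to BM\setminus K$. This multiplies the size of the class by $\prod|\Aut\tau|^{N(\tau)}$. The restrictions of the maps $\iota$ to the roots can be chosen in at most $n!/\prod N(\tau)!$ ways. Now go through the blocks in order of increasing $|\tau|$. On a branch $\sigma$, the map $\iota$ is an isomorphism onto the tree of an earlier block, for which there are $\nu(\sigma)$ possibilities. These choices determine the action on $B$. Indeed, $\iota(x)u=\iota(xu)$ if $xu\ne0$. If $xu=0$, then $\iota(x)u$ lies in $K$, and is identified by its $g$-value, which is part of the colour of $x$. So the class has at most
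$$n!\prod_\tau\frac1{N(\tau)!}\Big(w(\tau)\prod_{\sigma\prec\tau}\nu(\sigma)\Big)^{N(\tau)}\le n!\,\lim_{\varepsilon\to0+}e^{F(\nu+\varepsilon)}$$
members. As $n-2\ell\le\|\nu\|\le n$, Lemma~\ref{lem:Phi}(i) yields
$$\Phi_{\Om\times\La}(n)\ge\log\eta(n)+n\log\ell-\pl .$$

It remains to remove the auxiliary colours. We have $h_{\Om\times\La\times\La}(n)=\ell^{2n}h(n)$, so Lemma~\ref{lem:lower} gives
$$\Phi_{\Om\times\La\times\La}(n)\le\log\eta(n)+2n\log\ell+\pl .$$
By Lemma~\ref{lem:Phi}(iii),
$$\Phi_\Om(n)\ge2\Phi_{\Om\times\La}(n)-\Phi_{\Om\times\La\times\La}(n)\ge\log\eta(n)-\pl,$$
as required. All exponents of $\log n$ in this proof and in the lemmas used can be bounded in terms of $q$.
\end{proof}

We turn to the evaluation of $\Phi$. Put $\TT_0=\TT$ and $b_0(\tau)=1-d(\tau)$. For $j\ge0$ let
$$\mu_j=\min_{\tau\in\TT_j}\frac{b_j(\tau)}{m(\tau)},$$
let $\TT_{j+1}\subseteq\TT_j$ be the set where this minimum is attained, and let $b_{j+1}(\tau)$ be the number of branches of $\tau$ in $\TT_j\setminus\TT_{j+1}$. The sets $\TT_j$ stabilise at a non-empty set $\TT_\infty$, and $b_j$ and $\mu_j$ vanish for large $j$. For $\tau\in\TT_j\setminus\TT_{j+1}$ put $\delta(\tau)=b_j(\tau)-\mu_jm(\tau)>0$.

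For $\tau\in\TT_\infty$ we have
$$m(\tau)\sum_{j\ge0}\mu_j=\sum_{j\ge0}b_j(\tau)=1-\#\{\sigma\prec\tau:\sigma\in\TT_\infty\}.$$
A smallest member of $\TT_\infty$ shows that $\sum\mu_j>0$. Hence no member of $\TT_\infty$ has a branch in $\TT_\infty$, and all members have the same root size $m=1/\sum\mu_j$ and the same number $d=1-m\mu_0$ of branches. Thus
$$P(u)=\sum_{\tau\in\TT_\infty}w(\tau)\prod_{\sigma\prec\tau}u_\sigma
\qquad\text{and}\qquad L(u)=\sum_{\sigma\notin\TT_\infty}w(\sigma)\delta(\sigma)u_\sigma$$
are forms of degrees $d$ and $1$ in the variables $u_\sigma$, $\sigma\notin\TT_\infty$.

\begin{theorem}\label{thm:root}
For all finite monoids $M$ and $H$, formula \eqref{eq:I2} holds with the above $\mu_j$, with $\lambda=1-\mu_0$, and with
$$\gamma^m=m\,\max\{P(u):u\ge0,\ L(u)=d/m\}.$$
The exponents do not depend on $H$, and $\gamma$ is algebraic.
\end{theorem}

\begin{proof}
Write $l_j=\log^{(j)}n$. Given $\nu$ with $\|\nu\|=n$, put $x_\tau=\nu(\tau)/n$. Put $u_\tau=x_\tau l_{j+1}$ for $\tau\in\TT_j\setminus\TT_{j+1}$, and $u_\tau=x_\tau$ for $\tau\in\TT_\infty$. Substituting in \eqref{eq:F}, and using $\sum w(\tau)m(\tau)x_\tau=1$, we obtain
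$$\frac{F(\nu)}n+\sum_{j\ge0}\mu_jl_{j+1}
=\sum_\tau w(\tau)x_\tau\log\frac{e\prod_{\sigma\prec\tau}u_\sigma}{x_\tau}
-\sum_\tau w(\tau)x_\tau\sum_{j\ge0}\big(b_j(\tau)-\mu_jm(\tau)\big)l_{j+1}.$$
The last inner sum is $0$ on $\TT_\infty$, and is $(\delta(\tau)+o(1))l_{j+1}$ on $\TT_j\setminus\TT_{j+1}$. So the double sum equals $(1+o(1))L(u)$, uniformly in $\nu$. We claim that the supremum of the right-hand side tends to
\begin{equation}\label{eq:sup}
\sup_{u>0}\Big(\frac1m\log\big(e\,m\,P(u)\big)-L(u)\Big).
\end{equation}
For the lower bound, fix $u_\sigma>0$ for $\sigma\notin\TT_\infty$, and take $x_\tau$ proportional to $\prod_{\sigma\prec\tau}u_\sigma$ on $\TT_\infty$. For the upper bound, note that the first sum is at most $O(\log(2+L(u)))$. We may therefore assume that $u$ is bounded. Then $x_\tau\to0$ outside $\TT_\infty$, and these $\tau$ contribute at most $o(1)$ to the first sum. By Jensen's inequality, the others contribute at most $\xi\log(eP(u)/\xi)$, where $\xi=\sum_{\TT_\infty}w(\tau)x_\tau\to1/m$. This proves the claim.

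By homogeneity, the best point on each ray in \eqref{eq:sup} has $L(u)=d/m$. So \eqref{eq:sup} equals $\log\gamma+(1-d)/m=\log\gamma+\mu_0$. Theorem~\ref{thm:main} and Stirling's formula now give \eqref{eq:I2}. The definition of the $\mu_j$ ignores colours, and every uncoloured tree can be coloured, so they do not depend on $H$. Finally, $\gamma$ is defined by a first-order formula over the ordered field $\mathbb R$ with rational coefficients, and is hence algebraic by the Tarski--Seidenberg theorem.
\end{proof}

\begin{remark}\label{rem:dich}
If the right ideals of $M$ do not form a chain, then some block of the $M$-set $M$ covers at least two blocks. Together with the blocks it covers, it forms a tree with $d(\tau)\ge2$. Thus $\lambda>1$, and $\Psi$ has radius of convergence $0$.
\end{remark}

\begin{examples}
Let $H=1$.

(a) Consider $k\ge2$ commuting unknowns with $X_i^{\alpha_i}=X_i^{\beta_i}$, where $1\le\alpha_i<\beta_i$. If $x$ generates a tree, then each branch is generated by some $xX_i$. So $\mu_0=1-k$, and $\TT_1=\TT_\infty$ consists of the trees with root $\{x\}$ and $k$ branches. The $i$-th branch is sent to $0$ by all $X_l$ with $l\neq i$, and $P$ is a product of $k$ linear forms.

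If $\alpha_i=1$, the $i$-th branch is a cycle whose length $p$ divides $\beta_i-1$, and its coefficient in $L$ is $k-1+1/p$. If $\alpha_i\ge2$, the smallest available coefficient is $k-1$. The only branch available to several indices is a single point sent to $0$ by every unknown. It serves all $i$ with $\alpha_i\ge2$, and has coefficient $k$. If there are $a$ such indices, the inequality of the means gives
$$h(n)^{1/n}\sim\gamma_a\Big(\frac n{e\log n}\Big)^k\prod_{i:\,\alpha_i=1}\Big(k-1+\frac1{\beta_i-1}\Big)^{-1},$$
where $\gamma_0=1$, $\gamma_1=1/(k-1)$, and $\gamma_a=(a/k)^a$ for $a\ge2$.

(b) Take the free monoid on $a,b$, and identify all words other than $1,a,b,aa,ab$. Let $\sigma_1$ be the one-point tree sent to $0$ by $a$ and $b$, and let $\sigma_2$ be the tree with two branches $\sigma_1$. Then $\TT_\infty=\TT_2$ consists of one tree, with branches $\sigma_1$ and $\sigma_2$, and $\delta(\sigma_1)=2$, $\delta(\sigma_2)=1$. Hence
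$$h(n)^{1/n}\sim\frac{n^2}{2e^2\log n\,\log\log n}.$$
\end{examples}

\section{The system $X_i^2=X_i$, $X_iX_l=X_lX_i$ in $k$ unknowns}\label{sec:idem}
\noindent
Fix $k\ge2$, put $N=n+k-1$, and define $\rho>0$ and $s$ by
$$\rho\,e^\rho(\rho+k)^k=N^k,\qquad s=N/(\rho+k).$$
Then $\rho\sim k\log n$ and $s\sim n/(k\log n)$.

\begin{theorem}\label{thm:idem}
Let $H$ be a finite group. The number of solutions of \eqref{eq:idem} in $H\wr T_n$ is
$$|H|^{n-1}\,\Sigma(n)\Big(1-\frac k{12s}+\frac\rho{|H|\,s^{k-1}}+O\Big(\frac1n\Big)\Big),$$
where
$$\Sigma(n)=\frac{n!\,s^{1-n}\,e^{N+\rho^2s}}{\sqrt{2\pi s\,(\rho+1)^{k-1}\big(\rho^2+(2k+1)\rho+k\big)}}.$$
\end{theorem}

\begin{proof}
The element $\zeta=X_1\cdots X_k$ is a zero of $M$. Cocycles $f$ correspond bijectively to maps $\phi:[n]\to H$ which equal $1$ on $[n]\zeta$, by $\phi(x)=f(x,\zeta)$ and $f(x,u)=\phi(x)\phi(xu)^{-1}$. So we have to count the solutions in $T_n$ with weight $|H|^{n-|[n]\zeta|}$.

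Given a solution, let $I_i$ be the set of fixed points of $X_i$. Let $Z$ be the set of points lying in at least two of the $I_i$; it is non-empty and invariant. Put $A_i=I_i\setminus Z$, and let $m$ be the number of points in no $I_i$. Call $(x_1,\dots,x_k)\in\prod I_i$ \emph{compatible} if $x_iX_l=x_lX_i$ for all $i,l$, and let $W$ be the number of compatible tuples. The images of each of the $m$ points form an arbitrary compatible tuple. If $|Z|=1$, all tuples are compatible. Hence the number of solutions with $|Z|=1$ is
\begin{equation}\label{eq:S}
S(n)=n!\sum_{s_1+\dots+s_k+m=N}\frac{(s_1\cdots s_k)^{m+1}}{s_1!\cdots s_k!\,m!}.
\end{equation}

\emph{Step 1: all but $e^{-\sqrt n}S(n)$ solutions satisfy, uniformly,}
\begin{equation}\label{eq:typical}
|A_i|\sim s,\qquad |Z|=o(s),\qquad W\sim s^k .
\end{equation}
Put $s_0=n/\log n$. Call $y$ \emph{popular} if, for some $i\ne l$, the map $X_l$ sends at least $n/\log^{k+1}n$ points of $I_i$ to $y$. There are $O(\log^{k+1}n)$ popular points. Let $\xi_is_0$ be the number of $x\in A_i$ such that $xX_l$ is popular for all $l\ne i$. Let $\xi_0s_0$ be the number of all other points of $\bigcup I_i$.

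Only $o(s_0^k)$ compatible tuples have an unpopular $x_iX_l$ with $i\neq l$. In the remaining tuples, every entry from $Z$ is itself popular. Therefore $\omega:=W/s_0^k\le\xi_1\cdots\xi_k+o(1)$.

Once the popular points are chosen, a point counted by $\xi_i$, $i\ge1$, has $\pl$ possible tuples of images, and a point counted by $\xi_0$ has at most $kn^{k-1}$. So the number of solutions with given $\xi_0,\dots,\xi_k,\omega$ is at most
$$s_0^{kn}\binom n{\xi_0s_0,\dots,\xi_ks_0,m}\,\omega^m\exp\Big(-(1+o(1))\,n\Big(\xi_0+k\sum_{i\ge1}\xi_i\Big)+o(n)\Big).$$
On the other hand, the term of \eqref{eq:S} with $s_i=\lfloor s\rfloor$ is $s_0^{kn}(ek)^{-kn}e^{o(n)}$. The multinomial coefficient is at most $(k+2)^n$, so we may assume that the $\xi_i$ are bounded. It is then $e^{o(n)}$, and $m\sim n$. Subject to $\omega\le\xi_1\cdots\xi_k$, the function $\log\omega-\xi_0-k\sum_{i\ge1}\xi_i$ has the maximum $-k\log(ek)$, attained only at $\xi_0=0$, $\xi_i=1/k$, $\omega=k^{-k}$. The polynomially many parameter values outside any fixed neighbourhood of this point thus account for an exponentially small multiple of $S(n)$. Letting the neighbourhood shrink slowly proves the assertion.

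\emph{Step 2: the sum $S(n)$.} By Step~1 we may assume that $s_i\sim s$ in \eqref{eq:S}. By Stirling's formula, the summand is
$$e^f\sqrt{\frac{s_1\cdots s_k}{(2\pi)^{k+1}m}}\,\Big(1-\sum_i\frac1{12s_i}+O\Big(\frac1n\Big)\Big),
\qquad f=N+m\log\frac{s_1\cdots s_k}m-\sum_is_i\log s_i .$$
We regard $f$ as a function of the $s_i$, with $m=N-\sum s_i$. At $(s,\dots,s)$ we have $m=\rho s$ and $s^k=\rho e^\rho$. There the gradient vanishes, $f=N+\rho^2s-N\log s$, and the Hessian is
$$-s^{-1}\big((\rho+1)I+(2+1/\rho)J\big),$$
where $J$ is the all-one matrix. Throughout our range, the Hessian is $-(\rho/s)(I+o(1))$, and the derivatives of order $j\ge2$ are $O(\rho s^{1-j})$.

Put $s_i=s+y_i\sqrt{s/\rho}$. The terms with $|y|>\log n$ make up a share $O(e^{-c\log^2n})$ of the sum, for some $c>0$. Since $\rho s\sim n$, Taylor's formula shows that each other summand equals
$$e^{f(s,\dots,s)}\sqrt{\frac{s^{k-1}}{(2\pi)^{k+1}\rho}}\;e^{-Q(y)/2}\Big(1-\frac k{12s}+\frac{R(y)}{\sqrt n}+O\Big(\frac{1+|y|^6}n\Big)\Big).$$
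Here $-Q$ is the rescaled Hessian form, and $R$ is an odd cubic polynomial with bounded coefficients. As in \cite{KM}, Poisson summation replaces the sum by an integral, with an error smaller than any power of $1/n$. The term $R$ integrates to $0$, and we obtain
\begin{equation}\label{eq:Sasy}
S(n)=\Sigma(n)\Big(1-\frac k{12s}+O\Big(\frac1n\Big)\Big).
\end{equation}
Multiplying the summands of \eqref{eq:S} by $m/(s_1\cdots s_k)$ turns $S(n)$ into $nS(n-1)$. The same localisation therefore gives
\begin{equation}\label{eq:ratio}
\frac{nS(n-1)}{S(n)}=\frac\rho{s^{k-1}}\Big(1+O\Big(\frac{\log n}{\sqrt n}\Big)\Big)=n^{1-k+o(1)}.
\end{equation}

\emph{Step 3: solutions with $|Z|\ge2$.} We may assume \eqref{eq:typical}, so that almost all tuples are compatible. Hence, for $i\ne l$, there is a point $y_{il}=y_{li}\in Z$ to which $X_l$ sends all but $o(s)$ points of $I_i$. Call $x\in I_i$ \emph{$i$-standard} if $xX_l=y_{il}$ for all $l\ne i$.

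At most one point of $Z$ is $i$-standard. Indeed, suppose that $y$ and $y'$ are, and that they are fixed by $X_l$ and $X_{l'}$ respectively, where $l,l'\ne i$. Then $y'=yX_{l'}$, and $y=y'X_l=yX_lX_{l'}=y'$.

Let $s_i-1$ be the number of $i$-standard points in $A_i$, and let $t$ be the number of other points in $\bigcup A_i$. Put $z=|Z|$ and $j=z-1+t$. Then $1\le j=o(s)$ and $\sum s_i+m=N-j$. A compatible tuple cannot have exactly one non-standard entry. Therefore $W\le s_1\cdots s_k+O(j^2s^{k-2})$, and
$$W^m\le(s_1\cdots s_k)^m\exp\big(O(nj^2/s^2)\big)=(s_1\cdots s_k)^m\,n^{o(j)}.$$
There are at most $(k^2z^{k-2})^z$ actions on $Z$, at most $z^{k^2}$ choices of the $y_{il}$, and at most $(kz^{k-1})^t$ choices for the images of the $t$ non-standard points. By \eqref{eq:S} and \eqref{eq:ratio}, the number of these solutions with given $j$ is at most
$$\frac{n!\,S(n-j)}{(n-j)!}\,n^{o(j)}\sum_{z+t=j+1}\frac{(j+1)^{(k-1)(j+1)}}{z!\,t!}\le S(n)\big(j^{k-2}n^{1-k+o(1)}\big)^j .$$
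The sum over $j\ge2$ is at most $S(n)n^{-2+o(1)}$, and so is the term $j=1$ if $k\ge3$. In that case $\rho/s^{k-1}=O(1/n)$, and we are done.

Finally let $k=2$ and $j=1$. Then $z=2$, $t=0$, $Z=[n]\zeta$, and $W=s_1s_2+1$. There are at most $nS(n-1)(1+O(n/s^2))$ such solutions, each of weight $|H|^{n-2}$. Conversely, adjoining an isolated fixed point to a solution with $|Z|=1$ gives $nS(n-1)$ solutions of this weight. The theorem now follows from \eqref{eq:Sasy} and \eqref{eq:ratio}.
\end{proof}

\begin{remark}\label{rem:KM}
For $k=2$, the sum $S(n)$ is the number $c(n)$ of connected solutions studied in \cite{KM}. The total number of solutions is thus
$$|H|^{n-1}c(n)\Big(1+\frac{(4+o(1))\log^2n}{|H|\,n}\Big).$$
This confirms the asymptotic equivalence in \cite[Theorem~10]{KM}, but not the relative error $O(1/n)$ stated there.
\end{remark}

\begin{proposition}\label{prop:parity}
There is a finite monoid $M$ such that, for $H=1$,
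$$h(n-1)\,h(n+1)/h(n)^2=n^{(-1)^n+o(1)}.$$
In particular, no function with bounded second differences approximates $\log h(n)$ to within $o(\log n)$.
\end{proposition}

\begin{proof}
Let $M_0$ be the monoid presented by \eqref{eq:idem} with $k=6$, and let $\zeta$ be its zero. Let $M$ consist of an identity, a zero $\zeta$, and the triples $(i,u,j)$ with $i,j\in\{1,2\}$ and $u\in M_0\setminus\{\zeta\}$. The product $(i,u,j)(i',u',j')$ is $(i,uu',j')$ if $j=i'$ and $uu'\ne\zeta$, and is $\zeta$ otherwise.

Let $y!\,\kappa_y$ be the number of connected $M_0$-sets on $[y]$, and let $n!\,\alpha_n$ be the number of connected $M$-sets on $[n]$. In both cases, connected means that $\zeta$ acts as a constant map. By Theorem~\ref{thm:idem}, \eqref{eq:Sasy} and \eqref{eq:ratio}, we have $\kappa_y/\kappa_{y-1}\sim y^5/(6\log y)^6$.

In a connected $M$-set, the images $Y_1,Y_2$ of $(1,1,1)$ and $(2,1,2)$ meet in one point. The action amounts to a connected action of $M_0$ on $Y_1$ in which $\zeta$ maps to this point, a bijection $Y_1\to Y_2$ fixing it, and an arbitrary pair in $Y_1\times Y_2$ for each point outside $Y_1\cup Y_2$. Hence
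$$\alpha_n=\sum_{2y-1+t=n}\kappa_y\,\frac{y^{2t}}{t!}.$$
Passing from $(y,t)$ to $(y-1,t+2)$ multiplies the summand by at most $y^4\kappa_{y-1}/(\kappa_y(t+1)^2)$, which tends to $0$ uniformly as $n\to\infty$. So $\alpha_{2y-1}\sim\kappa_y$ and $\alpha_{2y}\sim y^2\kappa_y$. It thus suffices to prove that $\eta(n)=h(n)/n!\sim\alpha_n$, which we do in the standard way (cf.\ \cite{B}).

We have $\alpha_{n-1}/\alpha_n=O(n^{-2})$, and $R_n:=\alpha_n/\alpha_{n-2}\sim cn^5/\log^6n$ with $c>0$. For large $n$ and $3\le i\le j\le n/2$, it follows that $R_i\le R_{n-j+i}$. Taking $\varepsilon\in\{1,2\}$ of the same parity as $j$, we get
$$\alpha_j\alpha_{n-j}/\alpha_n\le\alpha_\varepsilon\alpha_{n-j}/\alpha_{n-j+\varepsilon}=O(n^{-2})\qquad(1\le j\le n/2).$$
So $\sum_{0<j<n}\alpha_j\alpha_{n-j}=o(\alpha_n)$. The exponential principle gives $n\eta(n)=\sum_{j=1}^nj\alpha_j\eta(n-j)$. This yields first $\eta(n)=O(\alpha_n)$, by induction, and then $\eta(n)\sim\alpha_n$.
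\end{proof}

\section{Auxiliary lemmas I: the function $\Phi$ and the lower bound}\label{sec:aux1}
\noindent
We use Wilkie's theorem \cite{W} that the real field with exponentiation is o-minimal. Consequently, every real function of one variable which is first-order definable in that structure is monotone and twice continuously differentiable on some half-line $(x_0,\infty)$; see \cite[Chs.~3 and 7]{vdD}. Part~(iii) of the next lemma rests on taking a conditionally independent copy, a device familiar from the work of Zhang and Yeung \cite{ZY} on entropy inequalities.

\begin{lemma}\label{lem:Phi}
{\em(i)} Uniformly for $|\Om|\le n$ and $n/2\le n'\le2n$, we have $\Phi(n)=O(n\log n)$ and $\Phi(n')-\Phi(n)=O(|n'-n|\log n)$.

{\em(ii)} For fixed $\Om$ and large $n$, we have $\Phi'(n)=O(\log n)$ and $\Phi''(n)=O((\log n)/n)$.

{\em(iii)} If $\La$ is a finite $M$-set with a fixed point, then $\Phi_\Om+\Phi_{\Om\times\La\times\La}\ge2\Phi_{\Om\times\La}$.
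\end{lemma}

\begin{proof}
(i) The upper bound for $\Phi(n)$ follows from $\nu\le qn$, $\nu(1-\log\nu)\le1$, and $|\TT|=O(n)$. For the lower bound take $\nu$ constant. The second estimate then follows from the identity
$$F(t\nu)=tF(\nu)+t\log t\sum_\tau w(\tau)\nu(\tau)(d(\tau)-1),$$
in which the sum is $O(\|\nu\|)$.

(ii) The functions $\Phi$ and $\Phi''$ are definable, so $\Phi''$ eventually exists and is monotone. We have $\Phi(x)-2\Phi(2x)+\Phi(3x)=x^2\Phi''(\xi)$ for some $\xi\in[x,3x]$. Taking $x=n/3$ and $x=n$ bounds $\Phi''(n)$ from both sides. The estimate for $\Phi'$ follows from (i).

(iii) An $(\Om\times\La)$-coloured tree is an $\Om$-coloured tree $\tau$ with a colouring $\psi$ by $\La$. By the orbit--stabiliser theorem, summing over the isomorphism classes of pairs $(\tau,\psi)$ with weight $w(\tau,\psi)$ is the same as applying $\sum_\tau w(\tau)\sum_\psi$. The same holds for triples. Given $\nu_1(\tau,\psi)$, put
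$$\nu_0(\tau)=\sum_\psi\nu_1(\tau,\psi),\qquad
\nu_2(\tau,\psi,\psi')=\frac{\nu_1(\tau,\psi)\,\nu_1(\tau,\psi')}{\nu_0(\tau)}.$$
Both marginals of $\nu_2$ equal $\nu_1$, so $\|\nu_0\|=\|\nu_1\|=\|\nu_2\|$. Expanding each logarithm in $F(\nu_2)$ into three terms gives $F(\nu_2)=2F(\nu_1)-F(\nu_0)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Uniformly for $|\Om|\le\pl$, we have $\log(h_\Om(n)/n!)\ge\Phi_\Om(n)-\pl$.
\end{lemma}

\begin{proof}
Let $n'=n-c|\Om|$ with a large constant $c$, and choose $\nu_0$ with $\|\nu_0\|=n'$ and $F(\nu_0)\ge\Phi(n')-1$. Put $N(\tau)=\lceil w(\tau)\nu_0(\tau)\rceil$ and $\nu=N/w$. Then $\max(1,\nu_0)\le\nu\le\nu_0+q$. So no product $\nu(\tau)\log\nu(\sigma)$ has decreased, and
$$|\Om|\le n-\|\nu\|=O(|\Om|),\qquad F(\nu)\ge\Phi(n)-O(|\Om|\log n).$$

Let $\sigma\prec\tau$. If we double $\nu(\sigma)$, then the $\tau$-summand of $F$ grows by at least $N(\tau)\log2$, the $\sigma$-summand changes by $O(N(\sigma)\log n)$, and no other summand decreases. By Lemma~\ref{lem:Phi}(i), the new value is at most $\Phi(n)+O((N(\sigma)+|\Om|)\log n)$. Hence
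\begin{equation}\label{eq:balance}
N(\tau)\le N(\sigma)\pl\qquad\text{for }\sigma\prec\tau .
\end{equation}

We now build a structure. Start with $\Om$, coloured by the identity, and $n-\|\nu\|-|\Om|$ further fixed points. In order of increasing $|\tau|$, add $N(\tau)$ numbered copies $B$ of the root of $\tau$, each with a colour-preserving map $\iota_B$ defined on $\tau$. On the root, $\iota_B$ is the identification with $B$. On a branch $\sigma$, it is an isomorphism onto the representative of $\sigma$ in $\TT$, followed by $\iota_{B'}$, where $B'$ is one of the $N(\sigma)$ copies of that type. This gives $\nu(\sigma)$ choices. The action is given by
$$\iota_B(x)u=\iota_B(xu)\ \text{ if }xu\ne0,\qquad \iota_B(x)u=\chi(x)u\in\Om\ \text{ if }xu=0.$$
For $x$ in the root this is a definition, and for other $x$ it holds by induction. It follows that we obtain a structure, in which each $B$ is a block.

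Call $B$ \emph{bad} if $\iota_B$ is not injective. Make all choices uniformly and independently, and reveal those that determine $\iota_B$ from the root downwards. At most $q$ copies are selected, and $B$ is bad only if one is selected twice. By \eqref{eq:balance}, applied at most $q$ times, this has probability at most $\pl/N(\tau)$. So at least half of the constructions have at most $\pl$ bad blocks.

Label each of these constructions by $[n]$ in all $n!$ ways. To recover the construction and the labelling from the resulting structure, it suffices to know the labels of the initial points and the numbered, labelled maps $\iota_B$. The initial points and the bad blocks account for $\exp(\pl)$ possibilities. Any other block $B$ determines its type $\tau\cong BM\setminus\Om$, and leaves $|\Aut\tau|$ possibilities for $\iota_B$. There are $\prod N(\tau)!$ numberings. Therefore
$$\frac{h_\Om(n)}{n!}\ge e^{-\pl}\prod_\tau\frac1{N(\tau)!}\Big(w(\tau)\prod_{\sigma\prec\tau}\nu(\sigma)\Big)^{N(\tau)}\ge e^{F(\nu)-\pl}.\qedhere$$
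\end{proof}

\section{Auxiliary lemmas II: the shape of a typical solution}\label{sec:aux2}
\noindent
Here $\Om$ is fixed, and $\eta(n)=h_\Om(n)/n!$.

\begin{lemma}\label{lem:structure}
Let $n\to\infty$ through integers for which \eqref{eq:regular} holds with some $z=z(n)$. Then all but $o(h_\Om(n))$ structures on $[n]$ have an invariant set $K$ with $|K|\le\log^Cn$ such that $xM\setminus K$ is a tree for all but at most $\log^Cn$ points $x\notin K$. Here $C$ depends only on $q$.
\end{lemma}

\begin{proof}
For a point or block $c$ put $\up c=\{x:x\ge c\}$ and $\deg c=|\up c|$. We call $U=\up c$ a \emph{cone}. Its complement is invariant, and so is its \emph{base} $UM\setminus U$. A \emph{cone extension} of size $g$ of a structure $X$ is a structure on $X\sqcup[g]$ which extends $X$ and in which $[g]$ is a cone. We give it the \emph{weight} $z^g/g!$.

For an isomorphism-invariant function $f$ put
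$$\av f_N=\frac{z^{N-n}}{\eta(n)\,N!}\sum_{X\text{ on }[N]}f(X).$$
Thus $\av f_n$ is the mean of $f$, and \eqref{eq:regular} says that $\av1_N\le\exp(O((N-n)^2(\log n)/n))$. Choosing the labels of a cone first, we find that
\begin{equation}\label{eq:remove}
\Big\langle\sum_{U\text{ a cone of size }g}f(X',U)\Big\rangle_N
=\Big\langle\frac{z^g}{g!}\sum_{X'}f(X',[g])\Big\rangle_{N-g}.
\end{equation}
On the left we average over $X'$. On the right we average over $X$, and $X'$ runs over the cone extensions of $X$ of size $g$.

In Steps 1--4, $G$ is a parameter with $\log n\le G\le\pl$, and all cone extensions have size at most $G$. Put $t=\lceil n/G^3\rceil$ and $v=\lceil n/G^4\rceil$. Call $X$ \emph{stable} if, for every structure $Y$ extending $X$ by at most $3qv$ points, the cone extensions of $Y$ have total weight at most $nG^2$.

\emph{Step 1: unstable structures are negligible.} Let $\mathcal B_g$ be the class of structures $Y$ whose cone extensions of size $g$ have total weight greater than $nG$. Attach $t$ such extensions to $Y$ independently. Each remains a cone, and a structure of size at most $2n$ has at most $2n$ cones. Hence, for $|N-n|\le3qv$,
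$$\av{1_{\mathcal B_g}}_N\,(nG)^t\le(2n)^t\,\av1_{N+gt}\le(2n)^te^{O(t)}.$$
An unstable structure on $[N]$ is the restriction of a member of some $\mathcal B_g$ on some $[N+j]$, where $j\le3qv$. The normalising factors for $N$ and $N+j$ differ by $n^{O(v)}=e^{O(t)}$. Thus
\begin{equation}\label{eq:unstable}
\av{1_{\text{unstable}}}_N\le e^{O(t)}G^{-t}\le e^{-t}\qquad\text{for }n-n^{1/3}\le N\le n .
\end{equation}
In this range we also have $\av1_N\le2$.

\emph{Step 2: cloning.} Let $Y$ extend a stable structure by at most $G$ points, and let $D_1,\dots,D_j$ be distinct blocks of $Y$, where $j\in\{1,2\}$. We claim that the cone extensions of $Y$ in whose base each $D_i$ is a maximal block have total weight at most
\begin{equation}\label{eq:clone}
G^6\quad\text{if }j=1,\qquad G^{10}/n\quad\text{if }j=2 .
\end{equation}
A \emph{clone} of a block $D$ is a new copy $\{x':x\in D\}$ with the same colours, where $x'u=(xu)'$ if $xu\in D$, and $x'u=xu$ otherwise. Add $v$ clones of each $D_i$ to $Y$. If the $D_i$ are maximal in a base, then replacing them by clones gives an isomorphic base. So each extension in question yields $v^j$ cone extensions of the enlarged structure, and all of these are distinct. By stability, the weight is at most $nG^2/v^j$, which proves \eqref{eq:clone}.

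\emph{Step 3: forks.} Call a block a \emph{$c$-fork} if it covers two distinct blocks contained in $\up c$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $B$ covers a block $D\subseteq\up c$, and no block strictly above $B$ is a $c$-fork, then $D$ is maximal in the base of $\up B$.
\end{itemize}
Indeed, otherwise some block $D'>D$ of the base is covered by a block $B'\ge B$. Since $B$ covers $D$, we have $B'\ne B$. So $B'$ also covers a block in $\up B$, and is a $c$-fork.

Let $X$ be stable, and let $c\in X$ satisfy $\deg c\le n/G^{12}$. Let $J$ be the total weight of the extensions of $X$ by a cone $U=\up B$ such that $B$ covers the block of $c$. By $(*)$ and \eqref{eq:clone}, those with no $c$-fork strictly above $B$ contribute at most $G^6$.

In any other extension choose a maximal $c$-fork $B'>B$. It covers a block $D_1\subseteq U$ and a different block $D_2\subseteq\up c$. By $(*)$, both are maximal in the base of $\up B'$. Removing $\up B'$ leaves an extension which is again counted by $J$. Weights multiply under this decomposition, so \eqref{eq:clone} gives
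$$J\le G^6+J\cdot G\Big(\frac n{G^{12}}+G\Big)\frac{G^{10}}n\le G^6+\frac J2 .$$
Hence $J\le2G^6$.

\emph{Step 4: a gap in the degrees.} Call $c$ \emph{eligible} if $\deg c\le n/G^{12}$ and all points strictly above $c$ have degree at most $G$. Let $p(c)$ be the number of blocks covering the block of $c$, and put
$$f_i(X)=\sum_{c\text{ eligible}}p(c)\,(p(c)-1)\cdots(p(c)-i+1).$$
Removing the cone of one covering block lowers $p(c)$ by exactly $1$, and $c$ remains eligible. Let $j=\lceil\log n\rceil$. By \eqref{eq:remove} and Step~3, for $1\le i\le j$ and $n-jG\le N\le n$,
$$\av{f_i}_N\le1+2G^6\sum_{1\le g\le G}\av{f_{i-1}}_{N-g}.$$
The term $1$ covers the unstable structures, which contribute at most $n^{O(G)}e^{-t}$ by \eqref{eq:unstable}. As $\av{f_0}_N\le2n$, we obtain $\av{f_j}_n\le2n(3G^7)^j$. So the probability that some eligible $c$ has $p(c)\ge G^8$ is at most $2n(6/G)^j=o(1)$. Thus, in almost all structures, every eligible point satisfies $\deg c\le q+G^9\le G^{12}$.

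\emph{Step 5: the set $K$.} Put $G_r=(\log n)^{12^{q-r}}$ for $1\le r\le q$, and apply Step~4 to each of these values. We claim that, in almost all structures, every $c$ with $|cM|=r$ satisfies
$$\deg c\le G_r\qquad\text{or}\qquad\deg c>n/G_r .$$
If $r=q$, nothing lies strictly above $c$, so $\deg c\le q$. Let $r<q$ and $\deg c\le n/G_r$. A point $x>c$ has $|xM|>r$ and $\deg x\le\deg c$, so $\deg x\le G_{r+1}$ by downward induction. Hence $c$ is eligible for $G=G_{r+1}$, and $\deg c\le G_{r+1}^{12}=G_r$. This proves the claim.

From now on let $G=G_1$, and put $K=\{c:\deg c>G\}$. This set is invariant. In almost all structures its points have degree greater than $n/G$, and then $|K|\le qG$, because $\sum_c\deg c=\sum_x|xM|\le qn$.

\emph{Step 6: the exceptional points.} Let $f(X)$ be the number of cones of size at most $G$ whose base has two maximal blocks lying in $\up c$ for some $c$ with $\deg c\le G$. A structure of size at most $n$ has at most $nG^2$ pairs of blocks above a common point of degree at most $G$. So \eqref{eq:remove}--\eqref{eq:clone} give $\av f_n=O(G^{13})$.

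Suppose that $x\notin K$ and $xM\setminus K$ is not a tree. Then, for some $c\in xM\setminus K$, the blocks between $c$ and $x$ do not form a chain. Hence there is a $c$-fork. If $B$ is a maximal one, then $\up B$ is counted by $f$, by $(*)$. Each $B$ lies above at most $q$ points $c$, and each $c\notin K$ lies below at most $G$ points $x$. So there are at most $qGf(X)$ exceptional points. By Markov's inequality, this number is at most $G^{15}$ in almost all structures.
\end{proof}

\end{document}
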